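\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title{Mahler equations with modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q\ge2$ be multiplicatively independent integers. We show that a formal $q$-series satisfies linear Mahler equations in both bases, with modular functions as coefficients, exactly when it is a finite sum of meromorphic quasimodular forms of integral or half-integral weight. This settles the problem of Loxton and van der Poorten over the modular function field. We deduce it from a classification of consistent pairs of Mahler systems of any rank, and we also treat coefficients that involve $q$ rationally.
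\end{abstract}

\maketitle

\section*{Introduction}

Let $z$ vary in the upper half plane $\HH$, and write $q^r=e^{2\pi irz}$ for $r\in\Q$. Denote by $K_N$ the field of modular functions for $\Gamma(N)$, with complex coefficients, and put
\[
K=\bigcup_NK_N,\qquad L=K(q^r\mid r\in\Q).
\]
Both fields embed in the field $\widehat K$ of formal Puiseux series in $q$. For a positive rational number $t$, the substitution $\sigma_tf(z)=f(tz)$ is an automorphism of all three. Let $F$ be $K$ or $L$, and let $P\ge2$ be an integer. We call $f\in\widehat K$ \emph{$P$-Mahler over $F$} if
\[
a_0(z)f(z)+a_1(z)f(Pz)+\cdots+a_n(z)f(P^nz)=0
\]
for some $a_i\in F$, not all zero.

The Dedekind function $\eta$ and the Eisenstein series $E_2$ satisfy
\[
\eta(tz)/\eta(z)\in K,\qquad tE_2(tz)-E_2(z)\in K\eta^4.
\]
Hence every element of the ring
\[
R=K[\eta,\eta^{-1},E_2]
\]
is $P$-Mahler over $K$, for every $P$. These elements are the finite sums of meromorphic quasimodular forms, of weights in $\frac12\Z$, on congruence subgroups. A single equation has many other solutions. For example, if $z_0$ is not a CM point, the series $\sum_{i\ge0}(j(P^iz)-j(z_0))^{-1}$ is $P$-Mahler over $K$. It has poles at the pairwise $SL_2(\Z)$-inequivalent points $z_0/P^i$, so it is not in $R$. Our main result says that a second equation removes all such examples.

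\begin{thm}\label{thm:series}
Let $P,Q\ge2$ be multiplicatively independent integers, and let $F$ be $K$ or $L$. A series $f\in\widehat K$ is both $P$-Mahler and $Q$-Mahler over $F$ if and only if $f\in F[\eta,\eta^{-1},E_2]$.
\end{thm}

The series is only assumed to be formal. Its convergence, its transformation law, the congruence property of its level and the half-integrality of its weights are all part of the conclusion.

With coefficients in $\C(q)$, a power series satisfying both equations is rational. This was conjectured by Loxton and van der Poorten \cite{vdP} and proved by Adamczewski and Bell \cite{AB}. Sch\"afke and Singer \cite{SS} gave a second proof, by reducing consistent pairs of Mahler systems to constant ones, and \cite{ADHW} strengthens the result to algebraic independence. De Shalit \cite{dS1,dS2} solved the corresponding problem over fields of elliptic functions, for coprime $P$ and $Q$. In these works the operators come from endomorphisms of an algebraic group. On the modular curves, whose genus is unbounded, they come from Hecke correspondences. To our knowledge this case has not been treated before, nor stated as a conjecture in print.

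\bigskip

Theorem \ref{thm:series} follows from a theorem on systems.

\begin{thm}\label{thm:systems}
Let $P,Q,F$ be as above, and let $A,B\in GL_d(F)$ satisfy $A(Qz)B(z)=B(Pz)A(z)$. There is a matrix $C\in GL_d(F[\eta,\eta^{-1},E_2])$ for which
\[
C(Pz)^{-1}A(z)C(z)\quad\text{and}\quad C(Qz)^{-1}B(z)C(z)
\]
are constant.
\end{thm}

The case $d=1$ already gives a criterion for modularity.

\begin{cor}\label{cor:rankone}
Let $f\ne0$ be meromorphic on $\HH$. If $f(Pz)/f(z)$ and $f(Qz)/f(z)$ lie in $K$, then $f=z^\alpha\eta^ng$ with $\alpha\in\C$, $n\in\Z$ and $g\in K$.
\end{cor}

\bigskip

In the first section we show that the two dilations generate many more symmetries: a consistent pair of systems carries an action of a central extension of $SL_2(\Q_p)\times SL_2(\Q_\ell)$, for suitable primes $p$ and $\ell$. In the second we attach to it an invariant vector bundle on the tower of modular curves. In the third we classify these bundles and prove the theorems over $K$. The fourth section passes from $K$ to $L$, and the last one lists all consistent pairs over $K$.

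The idea of attaching a vector bundle to a pair of systems is taken from \cite{dS2}. Step 2 of Proposition \ref{prop:model} and the proof of Proposition \ref{prop:descent} adapt the periodicity argument of \cite{dS1}. Proving that two groups commute by contracting both at once is a standard device for higher rank actions, see \cite{KS}. The half-integrality of the weight is obtained by an argument of Deligne \cite{De}. The congruence subgroup property of $SL_2(\Z[1/p])$ enters much as it does in Ihara's lemma and in \cite{CDT}.

\section{Hecke operators on a difference module}

\subsection{Notation}

Let $\Sigma\simeq\Z^2$ be the subgroup of $\Q^\times$ generated by $P$ and $Q$. A \emph{module} is a finite dimensional $K$-vector space $M$ with an action $t\mapsto\Phi_t$ of $\Sigma$, where $\Phi_t$ is $\sigma_t$-linear. Its twist by a character $\chi:\Sigma\to\C^\times$ is denoted $M(\chi)$. For any complex representation $W$ of $\Sigma$, let $W^\fin$ be the sum of its finite dimensional subrepresentations.

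For $k\in\frac12\Z$, the meromorphic modular forms of weight $k$ form the module $\cM_k=K\eta^{2k}$. Since $E_2,E_4,E_6$ are algebraically independent over $\C$ \cite{Ma}, $\eta$ and $E_2$ are algebraically independent over $K$. Thus
\[
R=\bigoplus_kR_k,\qquad R_k=\bigoplus_{j\ge0}\cM_{k-2j}E_2^j.
\]
If $f\in\widehat K$ is not constant, the series $\sigma_P^i(\sigma_Pf-f)$ have distinct orders. Hence $\widehat K^\fin=\C$, and $R_k^\fin=0$ for $k\ne0$.

Let $G=SL_2(\A_f)$ and $G_r=SL_2(\Q_r)$, and let $U(N)\subset SL_2(\Zh)$ be the principal congruence subgroup. Write
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
d(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
\]
By strong approximation, the action $\gamma f=f\circ\gamma^{-1}$ of $SL_2(\Q)$ on $K$ extends to a smooth action of $G$, and $K^{U(N)}=K_N$. We have $\sigma_tg\sigma_t^{-1}=g^{(t)}$, where $g^{(t)}$ is the conjugate of $g$ by $\mathrm{diag}(t^{-1},1)$. In particular $u(x)^{(t)}=u(x/t)$ and $\bar u(x)^{(t)}=\bar u(tx)$. A function fixed by $G_r$ has a dense set of real periods, so $K^{G_r}=\C$.

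Choose a basis of $M$ and let $M_N$ be its $K_N$-span. Letting $g\in G$ act on the coordinates gives an operator $[g]$, which we call the \emph{naive action}. For $g$ near $1$ it does not depend on the basis. Consequently, if $h$ is an $\alpha$-linear bijection of $M$, where $\alpha$ is the product of some $\sigma_t$ and an element of $G$, then
\begin{equation}\label{eq:germ}
h[g]h^{-1}=[\alpha g\alpha^{-1}]\qquad\text{for all $g$ near $1$.}
\end{equation}

\subsection{A Lemma}

\begin{lem}\label{lem:unip}
Let $r$ be a prime dividing $PQ$, and let $\mathsf N$ be $u(\Q_r)$ or $\bar u(\Q_r)$. Every module $M$ has a unique smooth semilinear action $\rho$ of $\mathsf N$ such that $\Phi_t\rho(n)\Phi_t^{-1}=\rho(n^{(t)})$ for all $t\in\Sigma$. It is compatible with morphisms, tensor products and duals.
\end{lem}

\begin{proof}
Choose $t\in\Sigma$ such that $n\mapsto n^{(t)}$ contracts $\mathsf N$. A smooth action agrees with the naive one near $1$. If it is compatible with this $t$, it must therefore be
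\[
\rho(n)=\Phi_t^{-i}\,[n^{(t^i)}]\,\Phi_t^{i}\qquad(i\gg0).
\]
By (\ref{eq:germ}) the right hand side is independent of $i$ for large $i$, so it does define such an action. For any $t'\in\Sigma$, the action $n\mapsto\Phi_{t'}^{-1}\rho(n^{(t')})\Phi_{t'}$ is also smooth, semilinear and compatible with $t$. Hence it equals $\rho$. The last assertion follows from the formula.
\end{proof}

\subsection{A Proposition}

Since $P$ and $Q$ are multiplicatively independent, we can fix primes $p$ and $\ell$ whose valuations are linearly independent on $\Sigma$. Let $H_r$ be the free product of $u(\Q_r)$ and $\bar u(\Q_r)$. Put $H=H_p\times H_\ell$, and let $\Theta$ be the kernel of the surjection $H\to G_p\times G_\ell$. Given $N$, let $U'$ be the component of $U(N)$ away from $p\ell$, and let $G'=G_pG_\ell U'$.

\begin{prop}\label{prop:hecke}
Let $M$ be a module.

(a) The actions of Lemma \ref{lem:unip} combine to a semilinear action of $H$, whose image is normalized by the $\Phi_t$.

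(b) We have $M^\fin=M^{H_p}=M^{H_\ell}$, and $K\otimes_\C M^\fin\to M$ is injective.

(c) The group $\Theta$ acts through the finite dimensional algebra $\mathcal A=\mathrm{End}_K(M)^\fin$, and this algebra commutes with $H$.

(d) If $N$ is sufficiently divisible, the naive action of $U'$ commutes with $H$, and for each $g\in U(N)$ some element of $H\times U'$ above $g$ acts as $[g]$.
\end{prop}

\begin{proof}
(a) Take one of the two unipotent groups at $p$ and one at $\ell$. Some $t\in\Sigma$ contracts both, by the choice of $p$ and $\ell$. Conjugation by a high power of $\Phi_t$ turns given elements of the two groups into elements that act naively, and these commute.

(b) As $K^{G_p}=\C$, the usual argument with a shortest relation shows that $K\otimes M^{H_p}\to M$ is injective. So $M^{H_p}$ is finite dimensional, and it is $\Sigma$-stable. Conversely, a finite dimensional $\Sigma$-stable space is fixed pointwise by all small unipotent elements. Conjugating by $\Sigma$, we see that it is fixed by all of them. The same holds for $\ell$.

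(c) An element of $\Theta\cap H_p$ is $K$-linear and commutes with $H_\ell$, and vice versa. Apply (b) to $\mathrm{End}_K(M)$.

(d) Small unipotent elements act naively, and they generate an open subgroup of $G_p\times G_\ell$. This gives the second assertion. The image of $H$ is generated by these elements, by $\Theta$, and by finitely many further operators. So it is enough that $U'$ fix the matrices of these operators and of a basis of $\mathcal A$.
\end{proof}

From now on $N$ is divisible by $24p\ell$, satisfies (d), and is increased whenever needed. By (d), the group $G'$ acts on any kind of structure on $M$ that is preserved by $\Theta$.

For integral $k$, uniqueness shows that $H$ acts on $\cM_k$ through the usual action of $G$ on forms of weight $k$. For any $k$ we have $(hf)^2=h(f^2)$, so $\Theta$ acts on $\cM_k$ by signs.

\section{The invariant vector bundle}

\subsection{Models}

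The places of $K/\C$ are the points of $\varprojlim X(N)$, and $G$ permutes them. Each $z\in\HH$ gives a place $x_z$. By strong approximation, every $G'$-orbit of non-cuspidal places contains some $x_z$. The stabilizer of $x_z$ in $G$ is $T_z(\Q)$, where the group $T_z\subset SL_2$ is a torus if $z$ is a CM point, and is $\{\pm1\}$ otherwise. The cuspidal places form one $SL_2(\Zh)$-orbit, and the stabilizer of $\infty$ is $u(\A_f)d(\Q^\times)$.

A \emph{lattice at $x$} is the span of a basis of $M$ over the valuation ring $\cO_x$. A vector bundle $\cE$ on $X(N)$ with generic fibre $M_N$ determines a lattice $\cE_x$ at every place. We call such a family a \emph{model} of $M$, of level $N$. A model is thus a vector bundle taken up to pull-back, and the notion does not depend on the basis. Its \emph{sections} are the elements of $\bigcap_x\cE_x$. The operators $\Phi_t$ and those of $H$ carry models to models.

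\begin{lem}\label{lem:model}
A family of lattices is a model if it is invariant under the naive action of some $U(N)$ and agrees with a model outside the fibres of finitely many points of $X(1)$.
\end{lem}

\begin{proof}
There are finitely many $U(N)$-orbits of exceptional places. Choose a basis of the lattice at one place in each orbit. These bases and their $U(N)$-translates lie in a single $M_{N'}$. Since $U(N')$ is transitive on the places above a point of $X(N')$, one basis serves for all of them.
\end{proof}

Let $c$ be a cusp, with valuation $v$ and value group $\Q$. A lattice at $c$ with basis $(e_i)$ gives the function $\nu(\sum a_ie_i)=\min v(a_i)$. A \emph{norm at $c$} is a function $\nu:M\to\R\cup\{\infty\}$ at bounded distance from such a function, with
\[
\nu(am)=v(a)+\nu(m),\qquad\nu(m+m')\ge\min(\nu(m),\nu(m')).
\]
The norms form a complete metric space for the sup distance, as in \cite{GI}. Suppose that $h$ is $\alpha$-linear and that $v\circ\alpha=\kappa v$. Then $h$ acts on norms by $\nu\mapsto\kappa\,\nu\circ h^{-1}$, and it multiplies distances by $\kappa$. We call $\kappa$ the \emph{ratio} of $h$.

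\begin{lem}\label{lem:norm}
Let $\nu$ be a norm at $c$ that is invariant under the naive action of the stabilizer of $c$ in $U(N)$, and under some $h$ of ratio $\kappa\ne1$. Then $\nu$ comes from a lattice.
\end{lem}

\begin{proof}
A finite dimensional normed space over a complete discretely valued field has an orthogonal basis. By approximation, $M_N$ has a basis $(e_i)$ with $\nu(\sum a_ie_i)=\min(v(a_i)+\nu(e_i))$ for $a_i\in K_N$.

The completion of $M_{N'}$ is the direct sum of the multiples of the completion of $M_N$ by the first $N'/N$ powers of a suitable uniformizer. These summands are the eigenspaces of the cyclic inertia group. The projections onto them are averages of elements of that group with constant coefficients, so they do not decrease $\nu$. The sum is therefore orthogonal, and the formula for $\nu$ holds for all $a_i\in K$.

The finite set of values of $\nu$ in $\R/\Q$ is stable under multiplication by the positive rational number $\kappa\ne1$, so it is $\{0\}$. Rescaling the $e_i$, we get $\nu(e_i)=0$.
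\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}\label{prop:model}
Every module has a unique $H$-invariant model.
\end{prop}

\begin{proof}
Start with any model and take the sum of its images under a basis of $\mathcal A$. The result $\cE^0$ is $\Theta$-invariant, and we may assume that it has level $N$. We correct it first on $\HH$ and then at the cusps.

\emph{Step 1.} The group $G_p$ is generated by $G_p\cap U(N)$ and a finite symmetric set, and so is $G_\ell$. Let $Z$ be the set of non-cuspidal places above the finitely many points of $X(1)$ where one of these generators changes $\cE^0$. For a non-cuspidal place $x$ and $g\in G_p\times G_\ell$ put
\[
\lambda_x(g)=(g^{-1}\cE^0)_x,\qquad D_x=\{g\mid gx\in Z\}.
\]
If $s$ is a generator and $g\notin D_x$, then $\lambda_x(sg)=\lambda_x(g)$.

Let $D_p$ and $D_\ell$ be the two projections of $D_x$. If $x=x_z$, then $D_x\subset\Omega T_z(\Q)$ with $\Omega\subset G$ compact. Since $G_p$ is not compact modulo a torus, $D_p\ne G_p$, and likewise $D_\ell\ne G_\ell$. Moving $x$ by $G'$ only translates $D_x$, so this holds for every $x$. Now $\lambda_x$ is constant on $G_p\times\{b\}$ for $b\notin D_\ell$, and on $\{a\}\times G_\ell$ for $a\notin D_p$. Each set of the first kind meets each set of the second. So $\lambda_x$ takes a single value off $D_p\times D_\ell$, and we define $\cE_x$ to be this value. The resulting family is $G'$-invariant.

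On a $G'$-orbit that misses $Z$ we have $\cE_x=\cE^0_x$. Only finitely many orbits meet $Z$. On the orbit of $x_z$, the two families can differ only at places in
\[
U'(D_p\times D_\ell)x_z\subset\Omega'T_z(\A_f)x_z,
\]
with $\Omega'$ compact. As $T_z(\A_f)/T_z(\Q)$ is compact, this set has finite image in $X(1)$.

\emph{Step 2.} The group $SL_2(\Zh)$ normalizes $G'$ and $U(N)$, so the argument at any cusp is conjugate to the one at $\infty$. Let $m$ be the prime-to-$p\ell$ part of $N$. The stabilizer of $\infty$ in $G'$ is $\mathsf N'\rtimes T'$, where
\begin{equation}\label{eq:stab}
\mathsf N'=u(\Q_p)u(\Q_\ell)u(N\Zh),\qquad T'=\{d(a)\mid a\in\Z[1/p\ell]^\times,\ a\equiv1\bmod m\}.
\end{equation}
It acts on the complete space of $\Theta$-invariant norms, and $d(a)$ has ratio $a^{-2}$. Choose $e\ge1$ with $p^e\equiv\ell^e\equiv1\bmod m$. The contraction $d(p^e)$ has a unique fixed point $\nu$, which is then fixed by the abelian group $T'$. If $\nu^0$ is the norm of $\cE^0_\infty$, we get
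\[
\nu=\lim_id(p^e)^i\nu^0=\lim_id(\ell^e)^i\nu^0.
\]
Each term of the first limit is invariant under the prime-to-$p$ part of $u(N\Zh)$. Each term of the second is invariant under its prime-to-$\ell$ part. Hence $\nu$ is invariant under $u(N\Zh)$ and, after conjugation by $T'$, under $\mathsf N'$. By Lemma \ref{lem:norm} it comes from a lattice, which we transport to the whole $G'$-orbit of the cusp. Doing this for each orbit gives a $G'$-invariant family, which is a model by Lemma \ref{lem:model}.

\emph{Step 3.} Take two $H$-invariant models, both of level $N$. The set of places where they differ is $G'$-stable and has finite image in $X(1)$. The orbit of $x_z$ contains $x_{z+b}$ for all $b\in m\Z[1/p]$, so it has infinite image. The models therefore agree on $\HH$. At a cusp, their norms are fixed by the same contraction.
\end{proof}

By uniqueness, the invariant model is also preserved by $\Sigma$. For the same reason, an exact sequence of modules gives an exact sequence of invariant models.

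Let $D$ be the reduced cuspidal divisor of $X(N)$. The invariant model of $\cM_k$ is $\omega^k=\cO(\frac{kN}{12}D)\eta^{2k}$, because its square is the usual bundle of forms of weight $2k$. Its sections are the holomorphic forms of weight $k$, and $\omega^2(-D)\simeq\Omega^1_{X(N)}$.

\section{The theorem over the modular function field}

\subsection{Stable bundles}

We quote three results. Let $\T=\C^\times/\R_{>0}$.

\smallskip
(NS) On a compact Riemann surface of genus at least $2$, the unitary local systems are equivalent to the polystable vector bundles of degree $0$, and the endomorphism bundle of a stable bundle is polystable \cite{NS}. A bundle is semistable, or polystable, if and only if its pull-back under a finite map is \cite[\S3.2]{HL}.

\smallskip
(CS) A non-central normal subgroup of a congruence subgroup of $SL_2(\Z[1/p])$ contains a congruence subgroup \cite{Me,Se}. In particular, every character of such a group is trivial on a congruence subgroup.

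\smallskip
(M) The classes of topological central extensions of $SL_2(\A)$ by $\T$ that split over $SL_2(\Q)$ form a group of order $2$ \cite{Mo}, see also \cite{PR}.

\begin{prop}\label{prop:stable}
Let $\cS$ be a model of a finite dimensional $K$-vector space, and assume that it is stable at every level. Suppose that for each $g\in G_p$ some $g$-linear bijection preserves $\cS$. Then $\cS\simeq\omega^k$ at some level, for some $k\in\frac12\Z$.
\end{prop}

\begin{proof}
Let $N$ be a level of $\cS$, let $U^p$ be the prime-to-$p$ part of $U(N)$, and put $\Lambda=SL_2(\Q)\cap G_pU^p$. This is a congruence subgroup of $SL_2(\Z[1/p])$ containing $\Gamma(N)$. Using the naive action of $U^p$, we get for each $\gamma\in\Lambda$ a $\gamma$-linear bijection preserving $\cS$. By stability it is unique up to a scalar.

\emph{The rank.} It follows that $\Lambda$ acts on $\mathcal End(\cS)$. By (NS) this bundle has a unitary flat connection, and $\Lambda$ preserves it. So $\Lambda$ acts on the space of horizontal sections over $\HH$, extending the monodromy action of $\Gamma(N)$. The connection is regular on the complete curve, so $u(N)$ acts trivially. By (CS) a congruence subgroup acts trivially. Thus $\mathcal End(\cS)$ is trivial at some level, and stability forces $\cS$ to have rank one.

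\emph{The automorphy factor.} Let $s=\deg\cS/\deg\omega$, and increase $N$ so that $sN/12\in\Z$. The bundle $\cS(-\frac{sN}{12}D)$ has degree $0$, so it comes from a unitary character $\psi$ of $\Gamma(N)$. Take a flat trivialization over $\HH$ and multiply by $\eta^{2s}$. This identifies the rational sections $m$ of $\cS$ with meromorphic functions $\iota(m)$ on $\HH$. With $y=\mathrm{Im}\,z$, the formula $\|m\|=|\iota(m)|y^{s/2}$ defines a metric on $\cS$ over the open curve. A local generator at a cusp has norm comparable to the $(s/2)$-th power of the height near that cusp.

Let $h$ preserve $\cS$ and lie above $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Lambda$. Then $\iota(hm)(\gamma z)=\varphi_h(z)\iota(m)(z)$, where $\varphi_h$ is holomorphic, nowhere zero and independent of $m$. The function
\[
\log\frac{\|hm\|(\gamma z)}{\|m\|(z)}=\log|\varphi_h(z)|-s\log|cz+d|
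\]
is harmonic and bounded on some open modular curve, hence constant. So $\varphi_h$ is a constant multiple of a branch of $(cz+d)^s$.

\emph{The weight.} The semilinear bijections above $G_p$ that preserve $\cS$ form a central extension of $G_p$ by $\C^\times$. By (\ref{eq:germ}) it is a topological group, in which the naive action is a continuous splitting near $1$. It commutes with $U^p$, because $G_p$ is perfect. The constant multiples of the factors $(cz+d)^s$ form a central extension of $SL_2(\R)$ by $\C^\times$. Let $\alpha_p$ and $\alpha_\infty$ be the classes of these two extensions, pushed out to $\T$. Then $n\alpha_\infty=0$ if and only if $ns\in\Z$. The map $h\mapsto\varphi_h$ identifies the two extensions over $\Lambda$.

So the extension $E$ of $SL_2(\Q)$ with class $\alpha_\infty-\alpha_p$ has a splitting $\theta$ over $\Lambda$. A conjugate of $\theta$ under $E$ differs from $\theta$ by a character on their common domain. By (CS) the two agree on a congruence subgroup. Hence the products of neighbourhoods of $1$ in $\T$ with images of congruence subgroups under $\theta$ define a group topology on $E$. The completion of $E$ is a topological central extension of $SL_2(\A_f^p)$ by $\T$, of class $\alpha'$, say. The class $\alpha=\alpha_\infty-\alpha_p-\alpha'$ on $SL_2(\A)$ vanishes on $SL_2(\Q)$. By (M), $2\alpha=0$, so $2s\in\Z$.

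\emph{The multiplier.} The bundle $\omega^{1/2}$ satisfies our hypothesis. Applying the above to it shows that the non-zero class in (M) is non-zero on $SL_2(\R)$. After twisting $\cS$ by $\omega^{-s}$ we may assume $s=0$. Then $\alpha_\infty=0$, hence $\alpha=0$, hence $\alpha_p=0$.

Modulo $\R_{>0}$, our extension of $G_p$ therefore has a continuous splitting. It agrees with the naive action on an open subgroup, since a continuous character of a profinite group has open kernel. Restricting the splitting to $\Lambda$ and applying $h\mapsto\varphi_h$ gives a character of $\Lambda$. On a congruence subgroup of $SL_2(\Z)$ this character is $\psi^{\pm1}$. By (CS), $\psi$ is trivial on some $\Gamma(N')$, and $\cS$ is trivial at level $N'$.
\end{proof}

\begin{cor}\label{cor:line}
Every non-zero module contains a submodule of the form $\cM_k(\chi)$.
\end{cor}

\begin{proof}
In the invariant model, let $\cE_1$ be the sum of the stable subbundles of maximal slope. It is polystable. By (NS) and Galois descent its formation commutes with finite pull-back, so it is preserved by $H$ and $\Sigma$. Decompose $\cE_1$ at a level where the number of stable summands is largest. These summands remain stable at every higher level.

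The group $H_p$ permutes their isomorphism classes. It is generated by divisible groups, so it fixes each class. By Proposition \ref{prop:stable}, $\cE_1$ is a sum of copies of one $\omega^k$. The sections of $\cE_1\otimes\omega^{-k}$ then form a non-zero finite dimensional representation of $\Sigma$, and an eigenvector gives the required embedding.
\end{proof}

\subsection{Extensions}

For $k>0$ let $I_k$ be the space of holomorphic forms of weight $k$ and of all levels if $k<2$, and the subspace of cusp forms if $k\ge2$. For $f\in I_k$ the function $\|f\|=|f|y^{k/2}$ is integrable on the modular curve. We regard it as a function on the non-cuspidal places. Then $f\mapsto\|f\|$ is $H$-equivariant, as one sees by squaring $f$, and the mean value of such a function is $G$-invariant.

\begin{lem}\label{lem:fixed}
Let $k>0$, and let $W$ be a module containing $\cM_k$ on which $\Theta$ acts trivially. Then every $G'$-stable coset of $I_k$ in $W$ contains an $H$-fixed vector.
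\end{lem}

\begin{proof}
Let $t_p$ be the operator of averaging over the double coset $SL_2(\Z_p)d(p)SL_2(\Z_p)$, and define $t_\ell$ similarly. We first show that $t_p-1$ is injective on $I_k$.

If $t_pf=f$, then $\phi=\|f\|$ satisfies $\phi\le t_p\phi$. Both sides have the same mean, so they are equal. By concavity $\sqrt\phi\ge t_p\sqrt\phi$, and again equality holds. Strict concavity now shows that $\phi$ is fixed by the double coset, which generates $G_p$. As a function on $\HH$, $\phi$ is thus invariant under a dense subgroup of $SL_2(\R)$, so it is constant. Since $\log y$ is not harmonic, $f=0$.

By averaging, choose $w$ in the coset fixed by $U=SL_2(\Z_p)SL_2(\Z_\ell)U'$. The operator $t_p-1$ is bijective on the finite dimensional space $I_k^U$, so we can arrange that $t_pw=w$. For $g\in G_\ell$, the form $gw-w\in I_k$ is fixed by $t_p$, hence vanishes. In particular $t_\ell w=w$. Exchanging $p$ and $\ell$, we find that $G_p$ also fixes $w$.
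\end{proof}

\begin{lem}\label{lem:ext}
Let $0\to\cM_k\to W\to W''\to0$ be an exact sequence of modules. The map $W^\fin\to(W'')^\fin$ is onto if $k\ne2$. If $k=2$, its image has codimension at most one.
\end{lem}

\begin{proof}
Put $V=(W'')^\fin$. We may replace $W''$ by $K\otimes V$ and assume that $U'$ fixes $V$. The invariant models form an exact sequence
\[
0\to\omega^k\to\cW\to\cO\otimes V\to0.
\]

Suppose first that $k<2$. We claim that every $v\in V$ lifts to a section of $\cW$. The obstruction lies in $H^1(X(N),\omega^k)$, which is dual to the space of cusp forms of weight $2-k$ and level $N$. Divided by the hyperbolic area of $X(N)$, the duality pairing is independent of $N$. The obstruction thus defines a functional on the cusp forms of all levels. It is invariant under $H\times U'$, because this group fixes $v$ and acts on the tower of curves preserving area. Being $U(N)$-invariant, the functional is the Petersson product with a cusp form. That form is $H$-invariant, so it lies in $\cM_{2-k}^\fin=0$. This proves the claim.

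If $k\le0$, the sections of $\cW$ form a finite dimensional $\Sigma$-stable space, and we are done. So let $k>0$. If an element of $\Theta$ acts on $\cM_k$ by $-1$, its fixed space in $W$ is an $H$-stable complement to $\cM_k$, and again we are done. Otherwise, for $\theta\in\Theta$, the operator $\theta-1$ induces an $H$-equivariant map $K\otimes V\to\cM_k$. It sends $V$ into $\cM_k^\fin=0$. Hence $\Theta$ acts trivially on $W$, and $G'$ acts.

If $0<k<2$, the sections lifting $v$ form a $G'$-stable coset of $I_k$, and Lemma \ref{lem:fixed} applies.

Let $k\ge2$. The stabilizer (\ref{eq:stab}) of a cusp $c$ acts on the fibre of $\cW$ at $c$. An open subgroup of $\mathsf N'$ acts trivially, and so, by conjugation, does $\mathsf N'$. On the fibre of $\omega^k$, the element $d(a)$ of the abelian group $T'$ acts by a scalar of absolute value $|a|^{-k}$. Therefore $v$ has a unique lift $w_c$ to the fibre of $\cW$ that is fixed by the stabilizer. The family $(w_c)$ is $G'$-invariant, so it is a section of $\cW$ over $D\subset X(N)$.

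The obstruction to lifting $v$ to a section of $\cW$ with the values $w_c$ is linear in $v$. It lies in $H^1(X(N),\omega^k(-D))$, which is dual to $H^0(X(N),\omega^{2-k})$. This space is zero for $k>2$ and one dimensional for $k=2$. When the obstruction vanishes, these lifts form a $G'$-stable coset of $I_k$, and Lemma \ref{lem:fixed} applies once more.
\end{proof}

Call a module $M'$ \emph{acyclic} if $W^\fin\to(W/M')^\fin$ is onto for every module $W$ containing $M'$. Twists and extensions of acyclic modules are acyclic.

\begin{prop}\label{prop:acyclic}
The ring $R$ is an increasing union of acyclic modules.
\end{prop}

\begin{proof}
Let $R_k^{\le i}\subset R_k$ consist of the elements of degree at most $i$ in $E_2$. We first treat $M'=R_2^{\le1}=\cM_2\oplus KE_2$. Let $W\supset M'$ and $W_1=W/\cM_2$. By the case $k=0$ of Lemma \ref{lem:ext}, $W_1^\fin$ maps onto $(W/M')^\fin$, and the class of $E_2$ is in the kernel. The image of $W^\fin$ in $W_1^\fin$ has codimension at most one. It does not contain the class of $E_2$, because $R_2^\fin=0$. So $W^\fin$ maps onto $(W/M')^\fin$, and $M'$ is acyclic.

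The graded pieces of $R_k^{\le i}$ are twists of the $\cM_{k-2j}$, for $0\le j\le i$. They are acyclic unless $k-2j=2$. The derivation $\partial=\partial/\partial E_2$ of $R$ satisfies
\begin{equation}\label{eq:partial}
\partial\sigma_t=t^{-1}\sigma_t\partial.
\end{equation}
So, when $k-2j=2$, the operator $\partial^j$ identifies $R_k^{\le j+1}/R_k^{\le j-1}$ with a twist of $R_2^{\le1}$. It follows that $R_k^{\le i}$ is acyclic once $i\ge k/2$. The modules $\bigoplus_{|k|\le i}R_k^{\le i}$ exhaust $R$.
\end{proof}

\subsection{The proofs for $F=K$}

\begin{prop}\label{prop:main}
For every module $M$, the space $V=(R\otimes_KM)^\fin$ satisfies $R\otimes_\C V=R\otimes_KM$.
\end{prop}

\begin{proof}
Since $R^\fin=\C$, it is enough to find an $R$-basis of $R\otimes M$ whose $\C$-span is $\Sigma$-stable. We use induction on the rank. Take $M_1=\cM_k(\chi)\subset M$ as in Corollary \ref{cor:line}. Then $R\otimes M_1=Re$ for an eigenvector $e$ of $\Sigma$.

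Choose a basis of the required kind in $R\otimes(M/M_1)$, and lift it to a finite dimensional submodule $W\subset R\otimes M$. By Proposition \ref{prop:acyclic} we can enlarge $W$ so that $W\cap Re$ is acyclic. The lifts can then be taken in $W^\fin$. Together with $e$ they form an $R$-basis. Its span is $\Sigma$-stable because $(Re)^\fin=\C e$.
\end{proof}

For Theorem \ref{thm:systems}, take $M=K^d$ with $\Phi_P=A^{-1}\sigma_P$ and $\Phi_Q=B^{-1}\sigma_Q$. Let the columns of $C$ be a basis of $V$.

For Theorem \ref{thm:series}, the two equations show that the $K$-span $M$ of the series $\sigma_tf$, $t\in\Sigma$, is finite dimensional. Multiplication $R\otimes M\to\widehat K$ carries $V$ into $\widehat K^\fin=\C$. Hence $M\subset R$. Conversely, $R$ is a union of modules, so its elements satisfy both equations.

For Corollary \ref{cor:rankone}, the module $Kf$ is isomorphic to some $\cM_k(\chi)$. So $f=\eta^{2k}gf_0$, where $g\in K$ and $f_0(tz)=\chi(t)f_0(z)$ for $t\in\Sigma$. As $\Sigma$ is dense in $\R_{>0}$, the function $zf_0'/f_0$ is constant. Thus $f_0$ is a constant multiple of $z^\alpha$.

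\section{Adjoining $q$}

Modules over $L$ are defined in the same way as modules over $K$. The case $F=L$ of both theorems follows at once from the case $F=K$ and the next result. With $\C$ in place of $K$, this result is the theorem of Sch\"afke and Singer.

\begin{prop}\label{prop:descent}
Every module $M$ over $L$ has the form $L\otimes_KM_0$, for a module $M_0\subset M$ over $K$.
\end{prop}

\begin{proof}
Since $q$ is transcendental over $K$, the field $L$ is the function field of the tower of projective lines over $K$ with coordinates $q^{1/N}$. Let $e$ be the standard character of $\A_f/\Zh=\Q/\Z$. The group $\A_f$ acts on $L/K$ by $q^r\mapsto e(ar)q^r$, and $\sigma_ta\sigma_t^{-1}=a/t$. Naive actions and models are defined as before, using the places of $L/K$. Formula (\ref{eq:germ}) and Lemmas \ref{lem:model} and \ref{lem:norm} hold, with the same proofs and with $N\Zh$ in place of $U(N)$. We construct a $\Sigma$-invariant model.

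Let $S$ be the set of primes dividing $PQ$. For $r\in S$ choose $t_r\in\Sigma$ with $t_r\ne1$ and $v_r(t_r)=0$. Take any model $\cE^0$. By (\ref{eq:germ}), for sufficiently divisible $N$,
\begin{itemize}
\item[$(*)$] every $\Phi_t\cE^0$ is invariant under $\prod_{r\notin S}N\Z_r$, and for $r\in S$ every $\Phi_{t_r}^i\cE^0$ is invariant under $N\Z_r$.
\end{itemize}
Let $Z$ be the set of places, other than $0$ and $\infty$, above the finitely many closed points of the $q$-line where $\Phi_P^{\pm1}$ or $\Phi_Q^{\pm1}$ changes $\cE^0$. Put $\lambda_x(t)=(\Phi_t\cE^0)_x$, and view $\Sigma$ as the square grid with generators $P$ and $Q$. If $\sigma_t^{-1}x\notin Z$, then $\lambda_x$ takes the same value at $t$ and at its four neighbours. We distinguish three kinds of places.

\emph{The places $0$ and $\infty$.} Here $\Phi_t$ has ratio $t$, so there is a unique $\Sigma$-invariant norm. For each $r\in S$ it is the limit of the norms of the $\Phi_{t_r}^{\pm i}\cE^0$, for a suitable sign. By $(*)$ it is $N\Zh$-invariant, and Lemma \ref{lem:norm} gives a lattice $\cE_x$.

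\emph{Places where the value $w\in\overline K^\times$ of $q$ is not a root of unity.} We claim that $\Sigma$ acts freely on the set of $\A_f$-orbits of these places. Suppose that $t=a/b\ne1$ fixes the orbit of such a place. Then some extension $\tilde\sigma$ of $\sigma_t$ to $\overline K$ satisfies $\tilde\sigma(w)^b=\zeta w^a$, with $\zeta$ a root of unity. On a finite cover of $X(1)$ where $w$ is defined, divide the degree of $w$ by the hyperbolic area of the cover. This height does not depend on the cover, and it is $\tilde\sigma$-invariant because $z\mapsto tz$ is an isometry. So the height is zero and $w\in\C$. Then $w^{b-a}=\zeta$, a contradiction.

It follows that the set $\{t\mid\sigma_t^{-1}x\in Z\}$ lies in a square whose size is bounded independently of $x$. The function $\lambda_x$ is constant outside this square, and we let $\cE_x$ be its value there. This family is $\Sigma$-invariant. It is $N\Zh$-invariant by $(*)$, since $\cE_x=\lambda_x(t_r^i)$ for large $i$. It differs from $\cE^0$ only on finitely many translates $\sigma_tZ$.

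\emph{Torsion places.} These are the places $x_a$, for $a\in\A_f$, at which $q^r$ has the value $e(ar)$. We have $\sigma_t^{-1}x_a=x_{ta}$. Choose $N_1$ such that $x_a\in Z$ implies $N_1a\in\Zh$. If $r\in S$ and $a_r\ne0$, then $\lambda_{x_a}$ is constant on the half plane $\{t\mid v_r(N_1ta_r)<0\}$. All these half planes contain $(PQ)^{-i}$ for large $i$. So their common value defines $\cE_{x_a}$ whenever the $S$-component $a_S$ is non-zero. This family is $\Sigma$-invariant, and it agrees with $\cE^0$ when $N_1a\notin\Zh$.

By $(*)$ the family is invariant under $\prod_{r\notin S}N\Z_r$. Suppose that $a_{r'}\ne0$ for some $r'\in S$ such that $v_{r'}$ is not proportional to $v_r$ on $\Sigma$. Then the half plane of $r'$ contains a power of $t_r$. So, by $(*)$, the family is equivariant for moving $a$ by $N\Z_r$. There are at least two proportionality classes in $S$. Starting from any $a$ with $a_S\ne0$, such moves can make all the $S$-coordinates non-zero, and after that each coordinate can be moved. Hence the family is $N\Zh$-equivariant on the set where $a_S\ne0$.

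It therefore extends uniquely to an $N\Zh$-invariant family on all torsion places. The extension is still $\Sigma$-invariant, as one sees by translating $a$ by a small element of $N\Zh$ and using (\ref{eq:germ}).

By Lemma \ref{lem:model} we have constructed a $\Sigma$-invariant model $\cE$. At a sufficiently divisible level $N$ it is a sum of line bundles $\cO(n_i)$ on $\mathbb P^1_K$. The finite set of numbers $n_i/N$ does not depend on the level, and $\Phi_P$ shows that it is stable under multiplication by $P$. So all the $n_i$ vanish, and we take for $M_0$ the space of sections of $\cE$.
\end{proof}

\section{The classification, and a question}

Proposition \ref{prop:main} reduces modules over $K$ to linear algebra. Let $\mathcal V$ be the category of finite dimensional $\frac12\Z$-graded complex vector spaces, equipped with a graded action $\Phi$ of $\Sigma$ and an operator $\partial$ of degree $-2$ such that $\partial\Phi_t=t^{-1}\Phi_t\partial$.

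\begin{thm}
The functor $M\mapsto(R\otimes_KM)^\fin$ is an equivalence from the category of modules over $K$ to $\mathcal V$.
\end{thm}

\begin{proof}
The grading and the operator $\partial$ come from those of $R$, by (\ref{eq:partial}). For $V\in\mathcal V$, let $M(V)$ be the degree zero part of the kernel of $\partial\otimes1+1\otimes\partial$ on $R\otimes_\C V$. The corresponding part of $R$ is $K$, so Proposition \ref{prop:main} shows that this construction recovers $M$ from its image.

Conversely, let $v$ run through a homogeneous basis of any $V\in\mathcal V$. The elements $\eta^{-2\deg v}\exp(-E_2\partial)v$ lie in $M(V)$ and form an $R$-basis of $R\otimes V$. Hence they form a $K$-basis of $M(V)$, and $(R\otimes_KM(V))^\fin=V$.
\end{proof}

In particular, a consistent pair can be made constant by a matrix in $GL_d(K)$ exactly when $V$ is concentrated in degree zero. In rank two, the pairs with $\partial\ne0$ are the twists of $\cM_2\oplus KE_2$ by the modules $\cM_k(\chi)$.

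Over $\C(q)$, the theorem of Adamczewski and Bell is a special case of the algebraic independence theorem of \cite{ADHW}. Our method needs both equations to hold for the same series, and it leaves the modular form of that stronger statement open.

\bigskip

\textbf{Question:} Let $f,g\in\widehat K$ lie outside $R$, with $f$ being $P$-Mahler and $g$ being $Q$-Mahler over $K$. Are $f$ and $g$ algebraically independent over $R$?

\end{document}
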